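\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{sectsty}
\usepackage[a4paper, left=2.7cm, right=2.7cm, top=2.5cm]{geometry}
\usepackage{hyperref}
\sectionfont{\normalsize\centering}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}}

\begin{document}
\begin{center}
\textbf{\textsf{Non-existence of homogeneous steady Euler flows of degree strictly between $-2$ and $0$ in three-space and in convex cones}}
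\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \noindent\textbf{Abstract:} We classify the steady solutions of the three-dimensional incompressible Euler equations which are homogeneous of degree $-\alpha$, $0<\alpha\leq 2$, and of class $W^{1,2}$ on the unit sphere. No symmetry is assumed. For $0<\alpha<2$, a range which contains the Onsager-critical value $\frac23$, there is only the zero solution. For $\alpha=2$ there are only point sources and sinks. This proves a conjecture of Shvydkoy for $0<\alpha\leq2$. Abe has shown that the conjecture fails for $\alpha>2$, so it is now decided for every $\alpha>0$.

The same classification holds in half-spaces and in convex cones with an impermeable boundary. For $0<\alpha<1$ we also show that in any cone with simply connected cross section all homogeneous flows are potential flows. The reason is that the velocity restricts to a gradient field on each Bernoulli surface, which is incompatible with the conservation of volume.}

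\section{Introduction}

The steady motion of an ideal incompressible fluid in a region of $\R^3$ is described by a velocity field $\bu$ and a pressure $P$ with
\begin{equation}
\label{Euler}
(\bu\cdot\nabla)\bu+\nabla P=0\quad\text{and}\quad\Div\bu=0.
\end{equation}
A solution on $\R^3\setminus\{0\}$, or on a cone, is called \textbf{$(-\alpha)$-homogeneous} if $\bu(ty)=t^{-\alpha}\bu(y)$ and $P(ty)=t^{-2\alpha}P(y)$ for all $t>0$. It is called \textbf{rotational} if $\curl\bu$ does not vanish identically. Homogeneous solutions are the candidates for the leading term of a steady flow at infinity or at an isolated singularity. If $\alpha<1$, they play this role at infinity for viscous flows as well. The value $\alpha=\frac23$ is of particular interest, because the field then has exactly the Onsager-critical regularity at the origin, \cite{Shv}. For the Navier--Stokes equations the natural exponent is $\alpha=1$, and \v{S}ver\'ak \cite{Sv} proved that the Landau jets are the only non-zero homogeneous solutions which are smooth away from the origin. Homogeneous Euler flows in the plane were studied by Luo and Shvydkoy \cite{LS}. They exist for every $\alpha$.

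In three dimensions the gradients of homogeneous harmonic functions give non-zero solutions for $\alpha\in\mathbb{Z}\setminus\{1\}$. Shvydkoy \cite[Section 1]{Shv} conjectured that for $\alpha>-1$ there are no further solutions of class $C^1(\R^3\setminus\{0\})$. He proved this for $\alpha=1$. For the other exponents in $(0,2]$ he proved it under additional hypotheses: for axisymmetric $C^2$ flows, for $C^2$ flows with vanishing Bernoulli function, for flows tangent to the spheres around the origin and for flows with non-negative pressure. He also showed that the Bernoulli function is non-positive if $0<\alpha<1$, and that a solution with $\alpha=\frac23$ would have no energy flux. Later Abe \cite{Abe} constructed rotational axisymmetric $C^1$ solutions for every $\alpha>2$, which disproves the conjecture in that range, as well as continuous ones for $\alpha<0$. The case $\alpha=1$ has recently been treated at low regularity by Binz and Coiculescu \cite{BC} and in higher dimensions by Abe, Sato and Xie \cite{ASX}. As far as we know, it has remained the only exponent for which the following question was answered.

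\medskip\noindent
\textit{Does there exist a rotational $(-\alpha)$-homogeneous steady Euler flow on $\R^3\setminus\{0\}$ with $0<\alpha\leq2$?}

\medskip\noindent
We show that the answer is no for all these exponents, even if the profile on the sphere is only of class $W^{1,2}$. The proof has two parts.

\medskip\noindent
\textit{First:} For $0<\alpha<1$ we use an idea from Gerner's work on Beltrami fields \cite{Ger}. Since the curl of such a field is tangent to an invariant boundary, the $1$-form of the field pulls back to a closed form there. If the boundary has no first cohomology, the boundary flow is therefore a gradient flow. Gerner contrasts this with the typical field line, which is recurrent because volume is conserved. In his setting the two facts can coexist, the boundary being a null set. We apply them instead to the level surfaces of the Bernoulli function $\frac12|\bu|^2+P$, to which $\bu$ and $\curl\bu$ are both tangent. In Arnold's structure theorem \cite[Chapter II]{AK} the closed regular level surfaces are tori, and closedness gives no obstruction. For a homogeneous flow, however, the non-zero level surfaces are radial graphs whose ends all run into the origin. For $\alpha<1$ the ends carry no circulation, so the restricted flow is again a gradient flow. Now the two facts do conflict, unless these surfaces fill only a null set. It follows that the Bernoulli function vanishes. We then show that the flow is irrotational by adapting an identity of Shvydkoy \cite[Section 3]{Shv} to our regularity.

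\medskip\noindent
\textit{Second:} For $1\leq\alpha\leq2$ we show that, unless the flow is radial, its component tangent to the sphere cannot vanish where the pressure is negative. Its direction is thus well defined there, and we insert this direction field, weighted with the negative part of the pressure, into Bochner's formula. The curvature of the sphere then forces the flow to vanish. The direction field is a familiar tool for planar flows, see Hamel and Nadirashvili \cite{HN}, and see \cite{GLXX} for pressure estimates for planar $W^{1,2}$ flows.

\medskip\noindent
Shvydkoy's conjecture also covers the non-decaying range $-1<\alpha\leq0$, which we do not settle. For $\alpha=0$ we prove it for flows without stagnation points and for real analytic flows. For $-1<\alpha<0$ the $W^{1,2}$ version of the statement is false and the $C^1$ version remains open.

\section{Main results}

\textbf{Conventions:} A \textit{spherical domain} $\bar M$ is a compact, connected, smooth $2$-dimensional submanifold of the unit sphere $S^2\subset\R^3$ with possibly empty boundary. We write $M$ for its interior, $\bm n$ for the outward unit conormal and $C_M:=\{rx\mid r>0,\ x\in M\}$ for the cone over $M$. The choice $\bar M=S^2$ gives $C_M=\R^3\setminus\{0\}$. As in \cite{Ger}, $\bar M$ is called \textit{simple} if $H^1_{dR}(\bar M)=\{0\}$. It is called \textit{convex} if the geodesic curvature $\kappa$ of its boundary is non-negative, the sign being such that small caps are convex. In particular the sphere and the hemisphere are convex. By the Gauss--Bonnet theorem a convex domain has positive Euler characteristic and is therefore simple. Integrals are taken over $M$ with respect to area unless stated otherwise, pointwise relations between Sobolev functions hold almost everywhere, and $t_+:=\max\{t,0\}$.

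\begin{defn}
\label{D1}
Let $\bar M$ be a spherical domain and $\alpha\in\R$. A \textit{$(-\alpha)$-homogeneous flow over $\bar M$} is a distributional solution of (\ref{Euler}) in $C_M$ of the form
\begin{equation}
\label{ansatz}
\bu(rx)=r^{-\alpha}\big(\bv(x)+f(x)x\big),\qquad P(rx)=r^{-2\alpha}p(x),
\end{equation}
where the function $f$ and the tangent vector field $\bv$ are of class $W^{1,2}(M)$, $p\in L^1(M)$, and $\bv\cdot\bm n=0$ on $\partial\bar M$ in the sense of traces. We set
\[
h:=|\bv|^2+2p,\qquad H:=h+f^2.
\]
\end{defn}

Thus $\frac12r^{-2\alpha}H$ is the Bernoulli function. For $\alpha\neq0$ the form of $P$ is no restriction. Indeed, if $\bu$ is homogeneous, then so is $\nabla P$. Hence $y\cdot\nabla P+2\alpha P$ is constant, and we can make it zero by adding a constant to $P$.

\begin{thm}
\label{T1}
Let $\bar M$ be a simple spherical domain and $0<\alpha<1$. Then the $(-\alpha)$-homogeneous flows over $\bar M$ are precisely the potential flows $\bu=\nabla\big(r^{1-\alpha}\phi(x)\big)$, $P=-\frac12|\bu|^2$, where
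\begin{equation}
\label{Neumann}
-\Delta\phi=(1-\alpha)(2-\alpha)\phi\ \text{ in }M,\qquad \bm n\cdot\nabla\phi=0\ \text{ on }\partial\bar M.
\end{equation}
\end{thm}

Here $\Delta=\Div\nabla$ is the Laplace--Beltrami operator. The theorem follows from the next two statements. Only the first of them uses the topology of $\bar M$.

\begin{prop}[Vanishing of the Bernoulli function]
\label{P1}
If $\bar M$ is simple and $0<\alpha<1$, then every $(-\alpha)$-homogeneous flow over $\bar M$ satisfies $H=0$.
\end{prop}

\begin{lem}
\label{L1}
Let $\bar M$ be a spherical domain and $0<\alpha<1$. Every $(-\alpha)$-homogeneous flow over $\bar M$ with $H=0$ satisfies $\nabla f=(1-\alpha)\bv$.
\end{lem}

Our main result is the following classification. The case $\bar M=S^2$ answers the question from the introduction.

\begin{thm}
\label{T2}
Let $\bar M$ be a convex spherical domain, for instance $\bar M=S^2$, and let $\bu$ be a $(-\alpha)$-homogeneous flow over $\bar M$.
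\begin{itemize}
\item If $0<\alpha<2$, then $\bu=0$.
\item If $\alpha=2$, then $\bu(y)=c\,y/|y|^3$ for some $c\in\R$.
\end{itemize}
\end{thm}

\begin{cor}[Degrees of rotational homogeneous flows]
\label{C1}
For $\alpha>0$, a rotational $(-\alpha)$-homogeneous solution of (\ref{Euler}) of class $C^1(\R^3\setminus\{0\})$ exists if and only if $\alpha>2$. For $\alpha\neq0$, one with $\bu\in W^{1,2}_{loc}(\R^3\setminus\{0\})$ exists if and only if $\alpha<0$ or $\alpha>2$.
\end{cor}

\begin{cor}[Power law asymptotics of steady flows]
\label{C2}
Let $\nu\geq0$ and let $\bu\in L^2_{loc}$ be a distributional solution of
\[
-\nu\Delta\bu+\Div(\bu\otimes\bu)+\nabla P=0,\qquad\Div\bu=0
\]
outside a ball in $\R^3$. Let $0<\alpha<1$ if $\nu>0$, and $0<\alpha<2$ if $\nu=0$. If $R^\alpha\bu(R\,\cdot)$ converges in $L^2_{loc}(\R^3\setminus\{0\})$, as $R\to\infty$, to a field $\bu_\infty\in W^{1,2}_{loc}(\R^3\setminus\{0\})$, then $\bu_\infty=0$.
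\end{cor}

For $\alpha<1$ we will deduce Theorem \ref{T2} from Theorem \ref{T1}. For $\alpha\geq1$ it rests on two lemmas.

\begin{lem}
\label{L2}
Let $\bar M$ be a spherical domain and $1\leq\alpha\leq2$. For every $(-\alpha)$-homogeneous flow over $\bar M$, either $h\geq0$, or else $\alpha=2$, $\bv=0$ and $f$ is constant.
\end{lem}

\begin{lem}[Estimate of the negative part of the pressure]
\label{L3}
Let $\bar M$ be convex. If a $(-\alpha)$-homogeneous flow over $\bar M$ satisfies $h\geq0$, then $q:=(-p)_+$ satisfies
\[
\int q^2\leq\frac12\int qf^2.
\]
\end{lem}

At the endpoint $\alpha=0$ we have a partial result.

\begin{prop}
\label{P2}
Let $(\bu,P)\in C^1(\R^3\setminus\{0\})$ be a $0$-homogeneous solution of (\ref{Euler}). If $\bu$ has no zeros, or if $\bu$ is real analytic on $\R^3\setminus\{0\}$, then $\bu$ is constant.
\end{prop}

\section{Proof of Theorem \ref{T1}}

We begin with the equations on the sphere and some rules of calculus, all valid for every $\alpha$. After that we prove Proposition \ref{P1} and Lemma \ref{L1}.

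Differential operators applied to objects on $M$ are those of the round metric. We write $\bZ^\perp$ for the rotation of a tangent vector by $+\frac\pi2$ and $\curl\bZ:=-\Div(\bZ^\perp)$. The derivative of $\bv$ along itself in $\R^3$ is $\nabla_{\bv}\bv-|\bv|^2x$. Inserting (\ref{ansatz}) into (\ref{Euler}) and separating tangential and radial parts therefore gives the system of \cite[Section 2]{Shv},
\begin{align}
\Div\bv&=-(2-\alpha)f,\label{Ea}\\
\bv\cdot\nabla f&=|\bv|^2+\alpha f^2+2\alpha p,\label{Eb}\\
\nabla_{\bv}\bv+(1-\alpha)f\bv&=-\nabla p.\label{Ec}
\end{align}
Let $\mathcal A:=\bigcap_{1\leq s<2}W^{1,s}(M)$. By Sobolev embedding the elements of $\mathcal A$ lie in $L^t(M)$ for every $t<\infty$. Hence $\mathcal A$ is closed under products, and it is also closed under composition with Lipschitz functions. By (\ref{Ec}) we have $p\in\mathcal A$, and so $h,H\in\mathcal A$. We define
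\[
\omega:=\curl\bv\in L^2(M),\qquad \bs:=(1-\alpha)\bv-\nabla f\in L^2(M).
\]
Since $\nabla_{\bv}\bv=\frac12\nabla|\bv|^2+\omega\bv^\perp$, equation (\ref{Ec}) can be written in either of the forms
\begin{equation}
\label{grad}
\nabla h=-2(1-\alpha)f\bv-2\omega\bv^\perp,\qquad \nabla H=-2f\bs-2\omega\bv^\perp,
\end{equation}
and (\ref{Eb}) in either of the forms
\begin{equation}
\label{vsigma}
\bv\cdot\nabla f=(1-\alpha)|\bv|^2+\alpha H,\qquad \bv\cdot\bs=-\alpha H.
\end{equation}
Combining these, we get
\begin{equation}
\label{transport}
\bv\cdot\nabla H=2\alpha fH,\qquad \bs^\perp\cdot\nabla H=2\alpha\omega H.
\end{equation}
From (\ref{Ea}) and $\bv\cdot\bm n=0$ we obtain
\begin{equation}
\label{parts}
\int\bv\cdot\nabla F=(2-\alpha)\int fF\qquad\text{for all }F\in\mathcal A.
\end{equation}
From $\Div(\bs^\perp)=-(1-\alpha)\omega$ we obtain, in the sense of distributions on $M$,
\begin{equation}
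\label{product}
\Div(F\bs^\perp)=\bs^\perp\cdot\nabla F-(1-\alpha)\omega F\qquad\text{for all }F\in W^{1,2}(M).
\end{equation}
Both rules hold for smooth $F$, and they extend by density in $W^{1,3/2}$ and $W^{1,2}$ respectively.

We need two families of cut-offs. With $N:=(|\bv|^2+f^2)^{1/2}\in W^{1,2}(M)$ let
\[
\chi_k:=\min\{1,(2-N/k)_+\}.
\]
Then $0\leq\chi_k\leq1$, and $N\leq2k$ wherever $\chi_k\neq0$. As $k\to\infty$ we have $\chi_k\to1$ almost everywhere and $\nabla\chi_k\to0$ in $L^2$. Next fix $\eta\in C_c^\infty(\R)$ with $0\leq\eta\leq1$ and $\eta(0)=1$. For $a\geq0$ and $j\in\mathbb N$ let $b_{a,j}(t):=t^a\eta(j^{-1}\ln t)$ if $t>0$ and $b_{a,j}(t):=0$ if $t\leq0$. These functions belong to $C_c^\infty(\R)$, and for $t>0$
\begin{equation}
\label{b}
0\leq b_{a,j}(t)\leq t^a,\qquad \lim_{j\to\infty}b_{a,j}(t)=t^a,\qquad |tb_{a,j}'(t)-ab_{a,j}(t)|\leq\frac{C}{j}t^a.
\end{equation}

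\head{Proof of Proposition \ref{P1}:} Let $K$ be one of the functions $H$ and $-H$, so that (\ref{transport}) holds with $K$ in place of $H$. We have to show that $K_+=0$. The exponents
\[
a:=\frac{1-\alpha}{2\alpha},\qquad c:=\frac{2-\alpha}{2\alpha}
\]
are positive, because $0<\alpha<1$.

\medskip\noindent
\textit{Remark:} Over $\{K>0\}$ the radial graph $r=R(x):=K(x)^{1/(2\alpha)}$ is a Bernoulli surface. For a smooth flow, the pullback of the $1$-form of $\bu$ to this graph corresponds to the field $\frac{1}{1-\alpha}\big(K^a\bs+\nabla(K^af)\big)$ on the sphere. Step 1 below says that this form is closed and stays closed when it is extended by zero. Step 2 expresses the conservation of volume between neighbouring Bernoulli surfaces.

\head{Step 1:} \textit{Claim:} There is a function $\Phi\in W^{1,3/2}(M)$ with $K_+^a\bs=\nabla\Phi$.

\head{Proof of claim:} Write $b=b_{a,j}$. By (\ref{grad}) we have $|\nabla K|\leq2N(|\bs|+|\omega|)$, so $F=\chi_kb(K)$ belongs to $W^{1,2}(M)$. Thus (\ref{product}) and (\ref{transport}) give
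\[
\Div\big(\chi_kb(K)\bs^\perp\big)=b(K)\,\bs^\perp\cdot\nabla\chi_k+2\alpha\chi_k\big(Kb'(K)-ab(K)\big)\omega.
\]
As $k\to\infty$ the first term on the right tends to zero in $L^1$, and we are left with
\[
\Div\big(b(K)\bs^\perp\big)=2\alpha\big(Kb'(K)-ab(K)\big)\omega.
\]
By (\ref{b}) the right hand side is bounded by $Cj^{-1}K_+^a|\omega|$. Since $K_+^a\in L^t$ for all $t<\infty$, both $K_+^a\omega$ and $K_+^a\bs$ lie in $L^{3/2}(M)$. Letting $j\to\infty$ we find $\curl(K_+^a\bs)=0$ in the sense of distributions on $M$. As $\bar M$ is simple, de Rham's theorem shows that $K_+^a\bs$ is the gradient of a distribution $\Phi$. This gradient lies in $L^{3/2}(M)$ and $\bar M$ is smooth and compact, so $\Phi\in W^{1,3/2}(M)$.

\head{Step 2:} \textit{Claim:} $\int K_+^c\,\bv\cdot\nabla\zeta=0$ for all $\zeta\in W^{1,3/2}(M)$.

\head{Proof of claim:} Let first $\zeta\in C^\infty(\bar M)$ and write $b=b_{c,j}$. We use (\ref{parts}) with $F=\zeta b(K)$ together with (\ref{transport}) and obtain
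\[
\int b(K)\,\bv\cdot\nabla\zeta=-2\alpha\int\big(Kb'(K)-cb(K)\big)f\zeta.
\]
By (\ref{b}) and dominated convergence, the limit $j\to\infty$ gives the claim for this $\zeta$. The general case follows by density, since $K_+^c\bv\in L^3(M)$.

\medskip\noindent
We now choose $\zeta=\Phi$. By (\ref{vsigma}),
\[
0=\int K_+^{a+c}\,\bv\cdot\bs=-\alpha\int K_+^{a+c}H=\mp\alpha\int K_+^{a+c+1}.
\]
Hence $K_+=0$. $\square$

\medskip\noindent
The next proof uses the renormalisation property of DiPerna and Lions, which follows from their commutator lemma \cite[Lemma II.1]{DL} in local coordinates. It reads as follows. Let $\bv\in W^{1,2}_{loc}$, $\theta\in L^2_{loc}$, $g\in L^1_{loc}$, and let $\beta\in C^1(\R)$ have a bounded derivative. Then, in the sense of distributions,
\begin{equation}
\label{renorm}
\Div(\theta\bv)-\theta\Div\bv=g\quad\Longrightarrow\quad\Div(\beta(\theta)\bv)-\beta(\theta)\Div\bv=\beta'(\theta)g.
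\end{equation}

\head{Proof of Lemma \ref{L1}:} Since $H=0$, equations (\ref{grad}) and (\ref{vsigma}) become
\begin{equation}
\label{Beltrami}
f\bs^\perp=\omega\bv,\qquad \bv\cdot\nabla f=(1-\alpha)|\bv|^2.
\end{equation}
Fix $\delta>0$. Let $\lambda:=\omega/f$ on $\{f>\delta\}$ and $\lambda:=0$ elsewhere, and put $F:=(f-\delta)_+$ and $\theta:=F\lambda$. Then $|\lambda|\leq|\omega|/\delta$, $|\theta|\leq|\omega|$ and $\theta\bv=F\bs^\perp$. By (\ref{product}) and (\ref{Beltrami}),
\[
\Div(\theta\bv)=\lambda\,\bv\cdot\nabla f-(1-\alpha)\omega F=(1-\alpha)\big(\lambda|\bv|^2-f\theta\big).
\]
In view of (\ref{Ea}), the hypothesis of (\ref{renorm}) holds with
\[
g:=f\theta+(1-\alpha)\lambda|\bv|^2\in L^1(M).
\]
We claim that every $\beta\in C^1(\R)$ with bounded derivative satisfies
\begin{equation}
\label{integrated}
\int\big(\beta'(\theta)g-(2-\alpha)f\beta(\theta)\big)=0.
\end{equation}
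If $\partial\bar M$ is empty, we test (\ref{renorm}) with the constant $1$. Otherwise let $d$ be the distance to $\partial\bar M$ and test with $\zeta_\epsilon=\zeta(d/\epsilon)$, where $\zeta$ is smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. The function $\bv\cdot\nabla d$ has zero trace, so by Hardy's inequality $(\bv\cdot\nabla d)/d$ is square integrable near the boundary. Hence $\bv\cdot\nabla\zeta_\epsilon\to0$ in $L^2$ as $\epsilon\to0$. Since $\beta(\theta)\in L^2$, this proves (\ref{integrated}).

Now let $m:=2-\frac\alpha2\in(1,2)$ and insert $\beta_k(t):=m\int_0^{|t|}\min\{s,k\}^{m-1}\,ds$ into (\ref{integrated}). The integrands are dominated by $C|\omega|^m(|f|+|\bv|^2/\delta)$, which is integrable because $m<2$. In the limit $k\to\infty$ we get
\[
\frac\alpha2\int f|\theta|^m+m(1-\alpha)\int F^{m-1}|\lambda|^m|\bv|^2=0.
\]
Both integrands are non-negative, since $f>\delta$ wherever $\theta\neq0$. Thus $\theta=0$, and so $\bs=0$ on $\{f>\delta\}$. As $\delta$ is arbitrary and $-\bu$ is also a solution, $\bs=0$ on $\{f\neq0\}$. Almost everywhere on $\{f=0\}$ we have $\nabla f=0$, hence $\bv=0$ by (\ref{Beltrami}), and again $\bs=0$. $\square$

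\head{Proof of Theorem \ref{T1}:} By Proposition \ref{P1} and Lemma \ref{L1}, a homogeneous flow satisfies $P=-\frac12|\bu|^2$ and $\bv=\nabla\phi$ with $\phi:=f/(1-\alpha)$. This means that $\bu=\nabla(r^{1-\alpha}\phi)$. Equation (\ref{Ea}) and the boundary condition turn into (\ref{Neumann}). Conversely, if $\phi$ solves (\ref{Neumann}), then $\phi\in C^\infty(\bar M)$ and $r^{1-\alpha}\phi$ is harmonic. Its gradient is tangent to the boundary of the cone and solves (\ref{Euler}) with $P=-\frac12|\bu|^2$. $\square$

\begin{rem}
Let $(\varrho,\varphi,z)$ be cylindrical coordinates. Away from the axis, $\bu=\varrho^{-\alpha}\be_\varphi$ and $P=-\frac{1}{2\alpha}\varrho^{-2\alpha}$ solve (\ref{Euler}), and this flow is rotational for $0<\alpha<1$.
\begin{itemize}
\item It is a smooth homogeneous flow over any band between two circles of latitude. Hence Theorem \ref{T1} fails without the assumption on the cohomology.
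\item If $0<\alpha<\frac12$, it is a distributional solution across the axis, and its profile belongs to $W^{1,s}(S^2)$ for all $s<2/(1+\alpha)$. Hence $W^{1,2}$ cannot be replaced in Theorems \ref{T1} and \ref{T2} by $W^{1,s}$ for any fixed $s<2$.
\end{itemize}
\end{rem}

\section{Proof of Theorem \ref{T2}}

We recall Bochner's formula. For a smooth vector field $\bZ$ on the unit sphere it reads
\begin{equation}
\label{Bochner}
\Div\big((\Div\bZ)\bZ-\nabla_{\bZ}\bZ\big)=2\det(\nabla\bZ)-|\bZ|^2.
\end{equation}
If $\bZ$ is tangent to $\partial\bar M$, the field on the left has normal component $\kappa|\bZ|^2$ there. On a convex domain the divergence theorem therefore gives
\begin{equation}
\label{Reilly}
\int|\bZ|^2\leq2\int\det(\nabla\bZ).
\end{equation}
By density, (\ref{Reilly}) holds for all $\bZ\in W^{1,2}(M)$ with $\bZ\cdot\bm n=0$ on $\partial\bar M$.

\head{Proof of Lemma \ref{L2}:} We first determine the sign of $H$ and then that of $h$.

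\head{Step 1:} \textit{Claim:} $H\geq0$.

\head{Proof of claim:} Let $K=-H$ and $b=b_{0,j}$. We use (\ref{parts}) with $F=fb(K)$. By (\ref{vsigma}) and (\ref{transport}),
\[
\int b(K)\big((1-\alpha)|\bv|^2+\alpha H-(2-\alpha)f^2\big)=-2\alpha\int Kb'(K)f^2.
\]
By (\ref{b}), the limit $j\to\infty$ gives
\[
\int_{\{H<0\}}\big((1-\alpha)|\bv|^2+\alpha H-(2-\alpha)f^2\big)=0.
\]
For $1\leq\alpha\leq2$ the integrand is strictly negative, so $\{H<0\}$ is a null set.

\head{Step 2:} \textit{Claim:} If $\alpha<2$, then $h\geq0$. If $\alpha=2$, then $\bv=0$ on $\{h<0\}$.

\head{Proof of claim:} Fix $\delta>0$ and let $E:=\{h<-\delta^2\}$ and $\tau(t):=\max\{-1,\min\{1,t/\delta\}\}$. By Step 1 we have $f^2\geq-h>\delta^2$ on $E$. Hence $\tau(f)=\operatorname{sign}f$ and $\nabla(\tau(f))=0$ on $E$. Moreover $\bv\cdot\nabla h=2(\alpha-1)f|\bv|^2$ by (\ref{grad}). Therefore (\ref{parts}) with $F=(-h-\delta^2)_+\,\tau(f)\in\mathcal A$ yields
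\[
\int_E|f|\Big(2(\alpha-1)|\bv|^2+(2-\alpha)(-h-\delta^2)\Big)=0.
\]
Both summands are non-negative and $|f|>\delta$ on $E$. If $\alpha<2$, it follows that $E$ is a null set. If $\alpha=2$, it follows that $\bv=0$ on $E$. Since $\delta$ is arbitrary, the claim holds.

\medskip\noindent
Let finally $\alpha=2$. By Step 2 and (\ref{grad}) we have $\nabla h=0$ on $\{h<0\}$. Thus $(-h)_+$ has zero gradient and is constant. If the constant is zero, then $h\geq0$. Otherwise $h$ is a negative constant and $\bv=0$ on all of $M$. Then (\ref{Eb}) gives $f^2=-h$, and a $W^{1,2}$ function on $M$ with at most two values is constant. $\square$

\head{Proof of Lemma \ref{L3}:} Fix $\delta>0$ and let $G:=\{q>\delta\}$. The field $\be:=\bv/\max\{|\bv|,\sqrt\delta\}$ is bounded, of class $W^{1,2}$ and tangent to the boundary. Since $h\geq0$, we have $|\bv|^2>2\delta$ on $G$, so that $\be=\bv/|\bv|$ there. Put
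\[
\bY:=\nabla_{\be}\be-(\Div\be)\be\in L^2(M).
\]
On $G$ the derivatives of $|\bv|$ cancel in this expression, and (\ref{Ea}) and (\ref{Ec}) give
\begin{equation}
\label{Y}
\bY=\frac{\nabla_{\bv}\bv-(\Div\bv)\bv}{|\bv|^2}=\frac{f\bv-\nabla p}{|\bv|^2}.
\end{equation}
As $\nabla q=-\nabla p$ on $G$, completing the square shows that
\begin{equation}
\label{square}
\bY\cdot\nabla q=\frac{|\nabla q+\frac12f\bv|^2}{|\bv|^2}-\frac{f^2}{4}\geq-\frac{f^2}{4}\qquad\text{on }G.
\end{equation}

We apply (\ref{Reilly}) to
\[
\bZ:=\rho\,\be,\qquad\text{where}\quad\rho:=\psi\chi_k,\quad\psi:=\min\{(q-\delta)_+,1/\delta\}.
\]
By (\ref{Ec}) we have $|\nabla p|\leq CN(|\nabla\bv|+|f|)$. Hence $\rho$ is a bounded $W^{1,2}$ function and $\bZ$ is admissible. Outside $G$ we have $\bZ=0$ and thus $\nabla\bZ=0$. On $G$ the field $\be$ has unit length, so $\nabla_{\be}\be=k_1\be^\perp$ and $\nabla_{\be^\perp}\be=k_2\be^\perp$ with scalar functions $k_1,k_2$, and $\bY=k_1\be^\perp-k_2\be$. In the frame $(\be,\be^\perp)$ we compute
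\[
\det(\nabla\bZ)=\det\begin{pmatrix}\be\cdot\nabla\rho&\be^\perp\cdot\nabla\rho\\ \rho k_1&\rho k_2\end{pmatrix}=-\rho\,\bY\cdot\nabla\rho.
\]
At almost every point $\nabla\psi$ equals either $\nabla q$ or $0$. Hence (\ref{Reilly}) and (\ref{square}) give
\begin{align*}
\int\psi^2\chi_k^2&\leq-2\int_G\psi\chi_k^2\,\bY\cdot\nabla\psi-2\int_G\psi^2\chi_k\,\bY\cdot\nabla\chi_k\\
&\leq\frac12\int qf^2+\frac{2}{\delta^2}\|\bY\|_{L^2}\|\nabla\chi_k\|_{L^2}.
\end{align*}
We let first $k\to\infty$ and then $\delta\to0$. Since $\psi$ increases to $q$, the lemma follows. $\square$

\head{Proof of Theorem \ref{T2}:} Suppose first that $0<\alpha<1$. Convex domains are simple, so by Theorem \ref{T1} we have $\bu=\nabla(r^{1-\alpha}\phi)$, where $\phi$ solves (\ref{Neumann}) with the eigenvalue $\mu:=(1-\alpha)(2-\alpha)\in(0,2)$. This is excluded by Lichnerowicz's classical argument. The Hessian of $\phi$ is symmetric, so its determinant is at most $\frac14(\Delta\phi)^2$, and (\ref{Reilly}) with $\bZ=\nabla\phi$ gives $\mu\int\phi^2\leq\frac{\mu^2}{2}\int\phi^2$. Hence $\phi=0$.

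Now let $1\leq\alpha\leq2$. The second alternative of Lemma \ref{L2} is the field $c\,y/|y|^3$. We may therefore assume that $h\geq0$, and we have to show that $\bu=0$. We use (\ref{parts}) with $F=f^3$ and insert (\ref{Eb}). This gives
\[
(4\alpha-2)\int f^4=-3\int f^2\big(|\bv|^2+2\alpha p\big)=-3\int f^2\big(h+2(\alpha-1)p\big)\leq6(\alpha-1)\int qf^2.
\]
Since $6(\alpha-1)\leq4\alpha-2$ for $\alpha\leq2$, we get $\int f^4\leq I:=\int qf^2$. Lemma \ref{L3} says that $\int q^2\leq\frac12I$. Consequently
\[
0\leq\int(f^2-q)^2\leq I-2I+\tfrac12I=-\tfrac12I.
\]
Thus $I=0$, and the two estimates show that $f=0$ and $q=0$. Now $p\geq0$, while (\ref{Eb}) reduces to $|\bv|^2+2\alpha p=0$. Hence $\bv=0$. $\square$

\head{Proof of Corollary \ref{C1}:} A homogeneous field of class $W^{1,2}_{loc}(\R^3\setminus\{0\})$ has a profile in $W^{1,2}(S^2)$, and $y/|y|^3$ is curl-free. So Theorem \ref{T2} rules out $0<\alpha\leq2$. For every $\alpha>2$, Abe \cite{Abe} proved that there are axisymmetric $(-\alpha)$-homogeneous solutions of class $C^1(\R^3\setminus\{0\})$ with non-constant Bernoulli function, and such solutions are rotational. For $\alpha<0$ the shear flow $\bu=\varrho^{-\alpha}\be_z$, $P=0$ is rotational and of class $W^{1,2}_{loc}$. $\square$

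\head{Proof of Corollary \ref{C2}:} The field $R^\alpha\bu(R\,\cdot)$ solves the same equations with viscosity $\nu R^{\alpha-1}$, which tends to zero. Convergence in $L^2_{loc}$ allows us to pass to the limit against divergence-free test fields. By de Rham's theorem, $\bu_\infty$ solves (\ref{Euler}) in $\R^3\setminus\{0\}$ with some pressure. As the limit of the whole family of rescalings, $\bu_\infty$ is homogeneous of degree $-\alpha$. By the comment after Definition \ref{D1} it is a homogeneous flow over $S^2$, and Theorem \ref{T2} applies. $\square$

\begin{rem}
Convexity cannot be replaced by simplicity in Theorem \ref{T2}. On a cap $\{x_3\geq-t\}$ with $0<t<1$ the function $x_1$ has mean zero and mean square larger than $\frac13$, so its Rayleigh quotient is smaller than $2$. The first positive Neumann eigenvalue of the cap thus equals $(1-\alpha)(2-\alpha)$ for some $\alpha\in(0,1)$, and Theorem \ref{T1} provides a non-zero flow.
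\end{rem}

\section{Proof of Proposition \ref{P2}}

We use the notation of Section 3 with $\bar M=S^2$ and $\alpha=0$. We may assume that $\bu\not\equiv0$ and, after adding a constant to the pressure, that $\min p=0$. By (\ref{vsigma}) and (\ref{transport}) we have $\bv\cdot\nabla f=|\bv|^2$, and $H$ is constant along the field lines of $\bv$.

\head{Step 1:} \textit{Claim:} If $p$ vanishes at one point of a connected component of $\{\bv\neq0\}$, then it vanishes on the whole component.

\head{Proof of claim:} On $\{\bv\neq0\}$ let $\be:=\bv/|\bv|$ and define $\bY$ as before, so that (\ref{Y}) holds. By approximation, (\ref{Bochner}) is valid for $C^1$ fields in the sense of distributions. Since $\det(\nabla\be)=0$, it gives $\Div\bY=1$. On the other hand (\ref{Ec}) shows that $\bv\cdot\nabla|\bv|^2=-2f|\bv|^2-2\bv\cdot\nabla p$, whence
\[
\Div\frac{f\bv}{|\bv|^2}=\frac{|\bv|^2-2f^2}{|\bv|^2}-\frac{f\,\bv\cdot\nabla|\bv|^2}{|\bv|^4}=1+\frac{2f\,\bv\cdot\nabla p}{|\bv|^4}.
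\]
Subtracting, we see that $p$ is a weak solution of
\[
\Div\big(|\bv|^{-2}\nabla p\big)-2f|\bv|^{-4}\,\bv\cdot\nabla p=0.
\]
This equation is locally uniformly elliptic with locally bounded coefficients and has no term of order zero. By the strong maximum principle \cite[Theorem 8.19]{GT}, a solution on a connected open set which attains its minimum there is constant. This proves the claim.

\head{Step 2:} \textit{Claim:} There is a point $x_0$ with $p(x_0)=0$, $\bv(x_0)=0$ and $f(x_0)\neq0$.

\head{Proof of claim:} The field $\bv$ has a zero on $S^2$, so every component of $\{\bv\neq0\}$ has a boundary point. By Step 1 the set $Q:=\{p=0,\ \bv=0\}$ is therefore not empty. If $\bu$ has no zeros, any point of $Q$ will do.

Let now $\bu$ be real analytic and suppose that $f=0$ on $Q$. Then $H$ vanishes on $Q$ and is positive somewhere, so the level set $\{H=\epsilon\}$ is non-empty for all small $\epsilon>0$. It is compact and invariant under the flow of $\bv$. At a maximum point $x$ of $f$ on this set we thus have $|\bv|^2=\bv\cdot\nabla f=0$. By (\ref{Ec}), $x$ is a critical point of $p$, and $0\leq2p(x)\leq\epsilon$. The function $p$ is real analytic by (\ref{Ec}), and a real analytic function on a compact manifold has only finitely many critical values, \cite{SS}. For small $\epsilon$ it follows that $p(x)=0$. Then $x\in Q$ and $H(x)=0$, a contradiction.

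\head{Step 3:} \textit{Claim:} $\bu$ is constant on the cone over a neighbourhood of $x_0$.

\head{Proof of claim:} After multiplying $\bu$ by a constant we may assume that $f(x_0)=1$, that is, $\bu(x_0)=x_0$. The endomorphism $L:=\nabla\bv(x_0)$ has trace $-2$. Since $\nabla p=-(\nabla\bv+f\,\mathrm{Id})\bv$ and $\bv(x_0)=0$, the gradient of $p$ is differentiable at $x_0$. By the Cayley--Hamilton theorem,
\[
\nabla^2p(x_0)=-L^2-L=L+(\det L)\,\mathrm{Id}.
\]
This Hessian is symmetric and positive semidefinite. Hence $L$ is symmetric and its eigenvalues lie in $[-1,0]$. Their sum is $-2$, so $L=-\mathrm{Id}$.

We can therefore choose a small geodesic disc $D$ around $x_0$ on which $f>0$ and in which every field line of $\bv$ approaches $x_0$ with decreasing distance. Then $H$ is constant on $D$. By (\ref{grad}) we have $\bs^\perp=\lambda\bv$ on $D$, where $\lambda:=\omega/f$ is continuous. From (\ref{product}) and (\ref{Ea}) we get $\Div(\lambda\bv)-\lambda\Div\bv=f\lambda$. As $\lambda$ is locally bounded, (\ref{renorm}) yields $\Div(\lambda^4\bv)=2f\lambda^4$. If $\zeta\in C_c^\infty(D)$ is a non-negative, non-increasing function of the distance to $x_0$, then $\bv\cdot\nabla\zeta\geq0$ and
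\[
2\int f\lambda^4\zeta=-\int\lambda^4\,\bv\cdot\nabla\zeta\leq0.
\]
Hence $\lambda=0$ and $\bv=\nabla f$ on $D$. So $\bu=\nabla(rf)$ has harmonic components on the cone over $D$. There $|\bu|^2=H-2p\leq H(x_0)=1$, and the harmonic function $\bu\cdot x_0$ attains its maximum $1$ at $x_0$. It follows that $\bu=x_0$ on this cone, which proves the claim.

\medskip\noindent
In particular $p=0$ on $D$. Let $B$ be the open set of all points whose field line converges to $x_0$. The set $B\setminus\{x_0\}$ is connected and contains no zero of $\bv$, so $p=0$ on $B$ by Step 1. Then (\ref{Euler}) shows that $\bu$ is constant along the field lines of $\bv$ in $B$. All of them enter $D$, so $\bu=x_0$ on $B$. The non-constant field lines in $B$ are therefore the complete meridians from $-x_0$ to $x_0$. Hence $B=S^2\setminus\{-x_0\}$, and $\bu$ is constant by continuity. $\square$

\begin{thebibliography}{99}
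\footnotesize
\bibitem{Abe} K. Abe. Existence of homogeneous Euler flows of degree $-\alpha\notin[-2,0]$. \textit{Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2305.05987.
\bibitem{ASX} K. Abe, N. Sato and C. Xie. Minus one homogeneous Euler flows are geodesible. arXiv:2606.18655, 2026.
\bibitem{AK} V. I. Arnold and B. A. Khesin. \textit{Topological Methods in Hydrodynamics}. Springer, 1998.
\bibitem{BC} T. Binz and M. P. Coiculescu. Homothetic self-similar solutions to the incompressible Navier--Stokes equations. arXiv:2607.12159, 2026.
\bibitem{DL} R. J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \textit{Invent. Math.}, 98:511--547, 1989.
\bibitem{Ger} W. Gerner. Typical field lines of Beltrami flows and boundary field line behaviour of Beltrami flows on simply connected, compact, smooth manifolds with boundary. \textit{Ann. Global Anal. Geom.}, 60:65--82, 2021.
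\bibitem{GT} D. Gilbarg and N. S. Trudinger. \textit{Elliptic Partial Differential Equations of Second Order}. Springer, second edition, 1983.
\bibitem{GLXX} C. Gui, Q. Li, C. Xie and H. Xu. Pressure estimates and classifications for steady $H^1_{\mathrm{loc}}$-solutions to two-dimensional incompressible Euler equations. arXiv:2609.32647, 2026.
\bibitem{HN} F. Hamel and N. Nadirashvili. A Liouville theorem for the Euler equations in the plane. \textit{Arch. Ration. Mech. Anal.}, 233:599--642, 2019.
\bibitem{LS} X. Luo and R. Shvydkoy. 2D homogeneous solutions to the Euler equation. \textit{Comm. Partial Differential Equations}, 40:1666--1687, 2015.
\bibitem{Shv} R. Shvydkoy. Homogeneous solutions to the 3D Euler system. \textit{Trans. Amer. Math. Soc.}, 370:2517--2535, 2018. arXiv:1510.03378.
\bibitem{SS} J. Sou\v{c}ek and V. Sou\v{c}ek. Morse--Sard theorem for real-analytic functions. \textit{Comment. Math. Univ. Carolinae}, 13:45--51, 1972.
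\bibitem{Sv} V. \v{S}ver\'ak. On Landau's solutions of the Navier--Stokes equations. \textit{J. Math. Sci.}, 179:208--228, 2011.
\end{thebibliography}
\end{document}
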